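# Skeletal Call-by-Need in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeletal call-by-need, or fully lazy sharing, refines call-by-need by sharing the parts of a function that do not depend on its bound variables. Accattoli, Magliocca, Peyrot, and Sacerdoti Coen showed that it can be exponentially faster than call-by-need, and that $k$ of its β-steps from a term $t$ can be implemented in time $O(|t|\cdot(k+1))$.

We replace the product by a sum: the same β-steps can be executed in time and space $O(|t|+k)$. The algorithm is deterministic, runs on a word RAM, and does not assume that $t$ terminates. We also show that the exponential speed-up is the largest possible: a term that terminates in $k$ skeletal β-steps terminates in fewer than $2^k$ β-steps by need and by name.

## 1 Introduction

Call-by-need (CbNeed) evaluates an argument when it is first needed and then remembers its value. Wadsworth [18] proposed it along with a refinement that also shares work between calls to the same function. Before a function is copied, the sub-terms that do not depend on its bound variables (the *flesh*) are taken out, and only the rest (the *skeleton*) is copied. This is *fully lazy sharing*, or *Skeletal CbNeed*. Hughes [10] and Peyton Jones [15] developed it as a compilation technique, Balabonski [5, 6] unified its presentations, and Kesner et al. [12] formulated it with explicit substitutions.

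**Known Costs.** Accattoli, Magliocca, Peyrot, and Sacerdoti Coen [3] give two cost analyses. They exhibit terms that take $6n+4$ β-steps in Skeletal CbNeed and $\Omega(2^n)$ in CbNeed. They also give a machine, the Skeletal MAD, that executes $k$ β-steps from $t$ in bi-linear time $O(|t|\cdot(k+1))$.

To our knowledge, this is the best proved bound for Skeletal CbNeed. Bi-linear bounds are the usual standard for abstract machines [1, 7]. For call-by-name (CbN) and plain CbNeed, Accattoli and Barras [2] lower the dependency on $|t|$ to a logarithmic factor.

**This Paper.** We sharpen both analyses of [3].

1. *The speed-up is at most exponential* (Theorem 16). If $t$ takes $k$ skeletal β-steps, then it takes at most $2^k-1$ β-steps in CbNeed and in CbN. The worst case is therefore $2^{\Theta(k)}$.
2. *The cost is linear* (Theorem 22, the main result). The first $k$ skeletal β-steps of any closed term $t$ can be executed deterministically in time and space $O(|t|+k)$.

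The second bound is optimal for implementations that read the term and perform each β-step.

**Three Obstacles.** The linear bound requires solving three problems.

- *Skeletons cannot be copied*, since one copy may cost $\Theta(|t|)$. We use closures whose environment is cut at their innermost free variable. Memoizing these closures gives exactly the β-steps of the Skeletal MAD.
- *Arguments cannot be pushed one at a time*, since a divergent term may pile up $\Theta(|t|\cdot k)$ of them. We push them in blocks. An acyclicity property bounds the number of blocks by $O(k)$.
- *The memo table cannot be a generic dictionary*, since the known ones need randomization, super-linear space, or non-constant time. We show that every lookup can be guided by an earlier one.

**Related Work.** Classifying sub-terms by their innermost free variable is the idea behind fully lazy λ-lifting [10, 15]. Naming a binding after the redex that creates it comes from labelled weak λ-calculi [5, 8]. Balabonski [5] proved that the known presentations of full laziness perform the same number of β-steps. Theorem 15 is a statement of that kind, which we prove directly in the step-by-step form needed here.

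Our preprocessing climbs from variable occurrences to binders, as in Shivers and Wand [17], but once for the whole term. The guided lookups follow the technique of dynamic fractional cascading [11, 14].

## 2 Background: The MAD and the Skeletal MAD

In this section, we recall the two machines with which we count β-steps.

**Skeletons.** A *value* is an abstraction. A proper sub-term of a value $v$ is *free* if none of its free variables is bound in $v$. The skeleton $\mathsf{skel}(v)$ replaces each maximal free non-variable sub-term $s_i$ with a fresh name $w_i$. The flesh $\mathsf{flesh}(v)$ consists of the entries $[w_i\leftarrow s_i]$. For instance, $\lambda x.x(zz)(\lambda y.yx)$ has skeleton $\lambda x.xw(\lambda y.yx)$ and flesh $[w\leftarrow zz]$.

**Machines.** A state $(u,S,H)$ consists of a term $u$, called the *code*, a stack $S$ of terms and markers $\#y$, and a heap $H$ of entries. The run of a closed term $t$ starts from $(t,\epsilon,\emptyset)$.

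| Transition | From | To |
|---|---|---|
| push | $(us,\ S,\ H)$ | $(u,\ s{:}S,\ H)$ |
| β | $(\lambda y.u,\ s{:}S,\ H)$ | $(u,\ S,\ H[y\leftarrow s])$ |
| force | $(y,\ S,\ H[y\leftarrow u])$, with $u$ not a value | $(u,\ \#y{:}S,\ H)$ |
| fetch | $(y,\ S,\ H[y\leftarrow v])$ | $\mathsf{copy}(y,v,S,H)$ |
| update | $(v,\ \#y{:}S,\ H)$ | $\mathsf{copy}(y,v,S,H)$ |

Write $v^\alpha$ for $v$ with fresh bound names. The state $\mathsf{copy}(y,v,S,H)$ is:

- $(v^\alpha,\ S,\ H[y\leftarrow v])$ in the MAD;
- $(\mathsf{skel}(v)^\alpha,\ S,\ H[y\leftarrow\mathsf{skel}(v)]\,\mathsf{flesh}(v))$ in the Skeletal MAD.

These are the machines of [3, Sect. 7], written in the style of Sestoft [16]. We merge their chain into the stack and forget the order of the environment. We also group each $\mathtt{sea}_3$ or $\mathtt{sk}$ transition with the transitions that necessarily follow it, up to the next substitution. Skeletal entries need no tag, because skeletonizing a skeleton does nothing.

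**Theorem 1 (Correctness of the machines [1, 3]).** *Consider the run of the MAD (resp. the Skeletal MAD) on a closed term $t$.*

1. *Bisimulation: its β-transitions match, one for one, the β-steps of the CbNeed (resp. Skeletal CbNeed) evaluation of $t$. The run is finite exactly when the evaluation is.*
2. *Halt: if the run is finite, it ends in a state $(v,\epsilon,H)$.*
3. *Names: the entries created by β-transitions and by skeletonization have pairwise distinct names.*

An infinite run has infinitely many β-transitions. Indeed, a run without β-transitions first pushes and forces, which decreases the joint size of code and heap. Once the code is a value, it can only update, which shortens the stack.

We write $k_{\rm sk}(t)$ and $k_{\rm need}(t)$ for the numbers of β-transitions of the two machines, and $k_{\rm name}(t)$ for the length of the weak head reduction of $t$.

**The Bi-Linear Cost Is Attained.** Let $I=\lambda x.x$ and consider
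$$(\lambda f.f(f(\cdots(fI))))\ (\lambda y.(\lambda a.\lambda b.a)\,y\,(yy\cdots y)),$$
with $n$ occurrences of $f$ and $n$ occurrences of $y$ in the last argument. It has size $O(n)$ and takes $3n+1$ β-steps. The Skeletal MAD copies a skeleton of size $\Omega(n)$ for each occurrence of $f$, so it takes time $\Omega(n^2)$. A better bound thus requires a different machine.

## 3 Trimmed Closures

In this section, we present a variant of the Krivine abstract machine (KAM) [13] to which all other machines are compared. We fix a closed term $t$ with pairwise distinct bound names.

**Owners.** Let $p,q$ range over positions of $t$, and let $t_p$ be the sub-term at $p$. A *binder* is the position $a$ of an abstraction, and $x_a$ is its variable. A sub-position $q$ of $p$ is *free in* $p$ if $\mathsf{fv}(t_q)\subseteq\mathsf{fv}(t_p)$.

The *owner* $o(p)$ is the innermost binder $a$ such that $x_a\in\mathsf{fv}(t_p)$, or $\bot$ if $t_p$ is closed. Binders form a tree with root $\bot$, in which the parent of $a$ is $o(a)$. We write $b\sqsubseteq a$ if $b$ is $a$ or an ancestor of $a$ in this tree.

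**Lemma 2 (Owners).** *If $x_b\in\mathsf{fv}(t_p)$ then $b\sqsubseteq o(p)$. Hence $o(q)\sqsubseteq o(p)$ if $q$ is free in $p$, and $o(q)\sqsubseteq a$ if $q$ is the body of $a$.*

*Proof.* By induction on the depth of $p$. Let $a=o(p)$. If $b\neq a$, then $b$ lies above $a$, so $x_b\in\mathsf{fv}(t_a)$. By the *i.h.*, $b\sqsubseteq o(a)\sqsubseteq a$. For the last claim, the body of $a$ either has owner $a$ or is free in $a$. ∎

**Definition 3 (Closures and frames).** These are defined by mutual induction.

- $\bot$ is a frame, with binder $\bot$.
- If $e$ is a frame with binder $o(p)$, then $(p,e)$ is a closure. It is a variable, application, or abstraction closure according to $t_p$.
- If $c$ is an application closure and $d=(a,e)$ is an abstraction closure, then $\langle c,d\rangle$ is a frame, with binder $a$ and parent $e$.

The frame $\langle c,d\rangle$ binds $x_a$ to the argument of $c$. The letter $d$ always denotes an abstraction closure.

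If $e$ has binder $a$ and $b\sqsubseteq a$, exactly one frame among $e$ and its ancestors has binder $b$. We denote it by $e{\restriction}b$. The *trimmed closure* of $q$ in $e$ is
$$q[e]:=(q,\ e{\restriction}o(q)).$$
Note that $q[e{\restriction}b]=q[e]$ whenever $o(q)\sqsubseteq b$.

For an application closure $c=(p,e)$, where $p$ has children $p'$ and $p''$, let $\mathsf{fun}(c):=p'[e]$ and $\mathsf{arg}(c):=p''[e]$. For a frame $f$ whose binder has body $q$, let $\mathsf{body}(f):=q[f]$. These are defined by Lemma 2.

For example, in $\lambda x.\lambda y.(xx)y$ the closure of $xx$ forgets the frame of $y$. All calls to the same closure of $\lambda y$ thus produce the same closure of $xx$.

**The Trimmed KAM.** A state $(c,K)$ consists of a *current* closure and a stack of application closures.

| Transition | From | To |
|---|---|---|
| push | $(c,\ K)$, with $c$ an application | $(\mathsf{fun}(c),\ c{:}K)$ |
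| β | $(d,\ c{:}K)$ | $(\mathsf{body}\langle c,d\rangle,\ K)$ |
| var | $((p,\langle c,d\rangle),\ K)$, with $t_p$ a variable | $(\mathsf{arg}(c),\ K)$ |

The β-transition *creates* the frame $\langle c,d\rangle$. Frames are syntactic objects, so the same frame may be created many times. The *reference run* is the maximal run from $(c_0,\epsilon)$, where $c_0$ pairs the root of $t$ with $\bot$.

We often use *locality*: as long as it pops no entry of $K$, the run from $(c,K)$ is the run from $(c,\epsilon)$ with $K$ appended.

**Proposition 4 (The Trimmed KAM implements CbN).** *The reference run has $k_{\rm name}(t)$ β-transitions, and it is finite exactly when this number is. In that case, its last closure reads back to the weak head normal form of $t$.*

*Proof.* Define the read-back $\lfloor(p,e)\rfloor$ by replacing each free variable $x_b$ of $t_p$ with $\lfloor\mathsf{arg}(c)\rfloor$, where $e{\restriction}b=\langle c,d\rangle$. This is a recursion on the size of the frame. A state $(c,c_1{:}\cdots{:}c_n)$ reads back to $\lfloor c\rfloor\lfloor\mathsf{arg}(c_1)\rfloor\cdots\lfloor\mathsf{arg}(c_n)\rfloor$.

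Trimming does not change the frames of free variables. Hence push and var preserve the read-back, and β performs one weak head step. Runs without β-transitions are finite: var shrinks the frame, and push shrinks the sub-term without enlarging the frame. Final states have shape $(d,\epsilon)$. ∎

**An Order on Closures.** We now make precise the intuition that flesh cannot refer to the skeleton it was taken from. Number the positions in postorder, so that proper sub-positions get smaller numbers. Associate a word of positions with each frame and closure:
$$\mathsf{ad}(\bot)=\epsilon,\qquad \mathsf{ad}(p,e)=\mathsf{ad}(e)\cdot p,\qquad \mathsf{ad}\langle c,d\rangle=\mathsf{ad}(c).$$

Write $\sigma\prec\tau$ if the two words differ at some index where both are defined, and $\sigma$ has the smaller letter at the first such index. Write $\sigma\le\tau$ if $\sigma\prec\tau$ or $\tau$ is a prefix of $\sigma$. This is the Kleene–Brouwer order, and $<$ is its strict part. We use three immediate facts:

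- if $\rho\le\sigma\prec\tau$, then $\rho\prec\tau$;
- if $\sigma\prec\tau$, then $\sigma\prec\tau\tau'$ for every $\tau'$;
- if $\sigma\prec\tau$, then $\tau$ is not a prefix of $\sigma$.

Closures and frames are compared through their words. The frame $\bot$ is *good*, and $\langle c,d\rangle$ is good if $d\prec c$ and both $c$ and $d$ are good. A closure is good if its frame is. Ancestors of good frames are good.

**Lemma 5 (Trimming descends).** *Let $(p,e)$ be good, and let $q\ne p$ be free in $p$. Then $q[e]\prec(p,e)$. If $o(q)\ne o(p)$, then also $q[e]\prec e$.*

*Proof.* By induction on $e$. If $o(q)=o(p)$, the words of $q[e]$ and $(p,e)$ differ only in their last letters, and $q<p$.

Otherwise, $o(p)$ is a binder $a$ and $e=\langle c,(a,e')\rangle$. The variable $x_a$ is not free in $t_q$, since $a$ would then own $q$. The other free variables of $t_p$ are bound above $a$. So $q$ is a proper sub-position of $a$ and is free in $a$. By the *i.h.* and goodness,
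$$q[e]=q[e']\prec(a,e')\prec c.$$
Both claims follow, since $\mathsf{ad}(c)=\mathsf{ad}(e)$ is a prefix of $\mathsf{ad}(p,e)$. ∎

**Lemma 6 (Evaluation descends).** *If $c$ is good and $(c,\epsilon)$ reaches $(c',K)$ in at least one transition, then $c'$ is good and $c'<c$.*

*Proof.* By induction on the length of the run. Cases:

- *$c=(p,\langle c_1,d\rangle)$ is a variable.* The first transition leads to the good closure $\mathsf{arg}(c_1)$. By Lemma 5, $\mathsf{arg}(c_1)\prec c_1$, hence $\mathsf{arg}(c_1)\prec c$. The *i.h.* applies to the rest of the run.
- *$c$ is an application.* The first transition leads to $(\mathsf{fun}(c),c{:}\epsilon)$, and $\mathsf{fun}(c)\prec c$ by Lemma 5. By locality and the *i.h.*, until $c$ is popped the current closure is good and at most $\mathsf{fun}(c)$, hence $\prec c$.

  If $c$ is popped by $d=(a,e)$, the frame $f=\langle c,d\rangle$ is therefore good. Let $q$ be the body of $a$. If $o(q)=a$, the word of $\mathsf{body}(f)$ is $\mathsf{ad}(c)\cdot q$. Otherwise $\mathsf{body}(f)=q[e]\prec d\prec c$ by Lemma 5. In both cases $\mathsf{body}(f)<c$, and the *i.h.* applies to the rest of the run. ∎

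In particular, all closures of the reference run are good. The next consequence is what allows us to handle divergent terms. Say that an application closure $(p,e)$ *drops* if the function position of $p$ has an owner different from $o(p)$.

**Lemma 7 (Pending drops).** *In every state of the reference run, the dropping closures on the stack have pairwise distinct frames, none of which is $\bot$.*

*Proof.* Let $c=(p,e)$ be a dropping closure on the stack. Then $o(p)\neq\bot$, and $\mathsf{fun}(c)\prec e$ by Lemma 5. Any closure $c'$ above $c$ on the stack was current during the evaluation of $\mathsf{fun}(c)$. By Lemma 6, $c'\le\mathsf{fun}(c)$, so $c'\prec e$. Hence $\mathsf{ad}(e)$ is not a prefix of $\mathsf{ad}(c')$, and the frame of $c'$ is not $e$. ∎

## 4 Skeletal CbNeed Is CbN without Repetitions

Let $F(t)$ be the sequence of frames created by the reference run, keeping only the first creation of each. In this section, we show that $F(t)$ lists the β-transitions of the Skeletal MAD.

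**Definition 8 (Shortcut runs).** A *shortcut run* starts from $(c_0,\epsilon)$. Each of its steps is either a Trimmed KAM transition or a *shortcut* from $(c,K)$ to $(d,K)$. A shortcut is allowed only if the pair $(c,d)$ is *known*, meaning that an earlier part of the same run leads from some $(c,K')$ to $(d,K')$ without popping entries of $K'$.

The run is *complete* if it ends in a state $(d,\epsilon)$ or has infinitely many β-transitions. It is *repetition-free* if it pushes no closure twice.

**Lemma 9 (Shortcuts).**

1. *Expansion: a shortcut run is obtained from a prefix of the reference run by skipping some parts. A skipped part pops no entry of its initial stack, and it contains no first creation of a frame.*
2. *Bounds: a complete shortcut run has between $|F(t)|$ and $k_{\rm name}(t)$ β-transitions.*
3. *Exactness: a complete repetition-free shortcut run creates exactly the sequence $F(t)$.*

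*Proof.* Point 1 is by induction on the number of steps. Consider a shortcut from $(c,K)$ to $(d,K)$. By the *i.h.*, the part witnessing that $(c,d)$ is known expands to an earlier part of the reference run. This part goes from $(c,K')$ to $(d,K')$ and pops no entry of $K'$. By locality and determinism, the reference run goes on from $(c,K)$ to $(d,K)$, creating the same frames again.

A complete shortcut run covers the whole reference run, which gives Point 2. If it is repetition-free, it pops no closure twice, so it creates no frame twice. This gives Point 3. ∎

**Instances.** We annotate the runs of both MADs. Names introduced in the heap by β-transitions are *parameters*, and the other heap names are *flesh names*. Every name $y$ receives a closure $\mathsf{org}(y)$, its *origin*. A parameter also receives a frame $\langle c,d\rangle$, and its origin is then $\mathsf{arg}(c)$.

**Definition 10 (Instance).** An *instance* of $(p,e)$ is a term obtained from $t_p$, up to renaming of bound variables, as follows.

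1. Some disjoint non-variable sub-terms $t_q$, with $q$ free in $p$, are replaced by flesh names of origin $q[e]$. The case $q=p$ is allowed.
2. Each remaining occurrence of a variable $x_b\in\mathsf{fv}(t_p)$ is replaced by a parameter with frame $e{\restriction}b$.

Each application node of the instance at a position $q$ free in $p$ *carries* the closure $q[e]$. Carried closures are counted with multiplicity.

**Lemma 11 (Instances and transitions).**

1. *Application: if $u_1u_2$ is an instance of $c$, then $u_1$ and $u_2$ are instances of $\mathsf{fun}(c)$ and $\mathsf{arg}(c)$. Together they carry what $u_1u_2$ carries, except $c$.*
2. *Abstraction: let $\lambda y.u$ be an instance of $d$, and make $y$ a parameter with frame $f=\langle c,d\rangle$. Then $u$ is an instance of $\mathsf{body}(f)$. It carries what $\lambda y.u$ carries, plus pairwise distinct closures with frame $f$.*
3. *Skeleton: let a value $v$ be an instance of $d$. The new flesh names can be given origins so that $\mathsf{skel}(v)$ is an instance of $d$ and each flesh entry is an instance of the origin of its name. The skeleton carries nothing, and the flesh carries what $v$ carries.*

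*Proof.* Throughout, we use $q[e{\restriction}b]=q[e]$.

1. A position inside a child of an application is free in that child exactly when it is free in the application.
2. Let $d=(a,e)$. The positions $q$ free in the body of $a$ are of two kinds. Either $q$ is free in $a$, and $q[f]=q[e]$, or $x_a\in\mathsf{fv}(t_q)$, and $q[f]=(q,f)$. The replaced sub-terms are all of the first kind.
3. Let $d=(a,e)$. The free variables of replaced sub-terms are bound outside $t_a$. So the proper sub-term of $v$ at $q$ is free in $v$ exactly when $q$ is free in $a$. For such a $q$, a sub-position of $q$ is free in $q$ exactly when it is free in $a$. A sub-term extracted at $q$ is thus an instance of $q[e]$ with the same carried closures, and we take $q[e]$ as the origin of its name. Every application node at a position free in $a$ lies in an extracted sub-term. ∎

**Proposition 12 (Simulation).** *The run of either MAD on $t$ induces a complete shortcut run with the same sequence of push and β-transitions.*

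*Proof.* We build the shortcut run along with the machine run. Its last state $(c,K)$ and the machine state $(u,S,H)$ satisfy four invariants, which hold initially.

- *Code:* $u$ is an instance of $c$.
- *Stack:* if $K=c_1{:}\cdots{:}c_n$, the terms in $S$ are, in order, instances of $\mathsf{arg}(c_1),\dots,\mathsf{arg}(c_n)$.
- *Heap:* in each entry $[y\leftarrow s]$, either $s$ is an instance of $\mathsf{org}(y)$, or $s$ is a value and an instance of some $d$ such that $(\mathsf{org}(y),d)$ is known.
- *Markers:* for a marker $\#y$ in $S$, let $K'$ be the part of $K$ matching the stack below it. The shortcut run was in the state $(\mathsf{org}(y),K')$ just after the marker was pushed, and has popped no entry of $K'$ since.

Cases of the machine transition:

- *Push and β.* We perform the transition of the same name and use Lemma 11.1 or 11.2. For β, the new entry is an instance of its origin by the stack invariant.
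- *Force and fetch.* The code is a name $y$. If $y$ is a flesh name, then $c=\mathsf{org}(y)$. If $y$ is a parameter, one var transition leads to $\mathsf{org}(y)$.

  For force, the entry is not a value, so it is an instance of $\mathsf{org}(y)$ and the invariants hold. For fetch, the entry is an instance of some $d$ that either equals $\mathsf{org}(y)$ or is reached from it by an allowed shortcut, which we take.
- *Update.* The code is a value, so $c$ is an abstraction closure $d$. The pair $(\mathsf{org}(y),d)$ is known by the marker invariant. We take no step.

In fetch and update, copying preserves the invariants; the skeletal case is Lemma 11.3. Completeness follows from Theorem 1.2 and the remark after that theorem. ∎

For the Skeletal MAD, we can say more.

**Lemma 13 (Uniqueness invariant).** *At every point of the Skeletal MAD run, the closures carried by the terms of the state, together with the closures pushed so far, are pairwise distinct.*

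*Proof.* Initially, the carried closures have distinct positions. Force only moves a term. Fetch and update preserve the carried closures by Lemma 11.3, because the duplicated skeleton carries nothing. Push turns one carried closure into a pushed one, by Lemma 11.1.

Consider a β-transition creating $f=\langle c,d\rangle$. The closure $c$ was pushed only once, so $f$ is created for the first time. By construction, every closure carried or pushed so far has a frame that is $\bot$ or was created earlier. The additional closures of Lemma 11.2 are therefore new. ∎

**Corollary 14 (No repetitions).** *The shortcut run induced by the Skeletal MAD is repetition-free.*

Lemma 9, Proposition 12, and Corollary 14 give the result of this section.

**Theorem 15 (Skeletal β-steps are frames).** *The $j$-th β-transition of the Skeletal MAD creates the $j$-th frame of $F(t)$. Moreover,*
$$k_{\rm sk}(t)=|F(t)|\le k_{\rm need}(t)\le k_{\rm name}(t).$$

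## 5 The Speed-Up Is at Most Exponential

In this section, we show that the family of [3] is extremal up to the constant in the exponent. We also raise the base of its growth from $2^{1/6}$ to $3^{1/6}$.

**Theorem 16 (Worst-case skeletal speed-up).**

1. *Upper bound: if $k=k_{\rm sk}(t)$ is finite, then $k\le k_{\rm need}(t)\le k_{\rm name}(t)\le 2^k-1$.*
2. *Lower bound: for every $n$ there is a closed term $r_n$ with $k_{\rm sk}(r_n)=6n$ and $k_{\rm need}(r_n)=3^{n+1}-3$.*

*Proof.*

1. The Skeletal MAD halts, so the reference run is finite by Proposition 12 and Lemma 9.1. By locality, for every closure $c$ that is current in it, the run from $(c,\epsilon)$ is finite. Let $N(c)$ be the number of β-transitions of that run.

   Each current application closure $c$ gives rise to exactly one frame $\langle c,d\rangle$, where $d$ is the result of the run from $(\mathsf{fun}(c),\epsilon)$. By Theorem 15, there are exactly $k$ such closures. They satisfy
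   $$N(c)=1+N(\mathsf{fun}(c))+N(\mathsf{body}\langle c,d\rangle).$$
   By following var transitions, each of the last two summands is either $0$ or $N(c')$ for one of the $k$ closures $c'$, and then $N(c')<N(c)$.

   Sort the $k$ numbers as $N_1\le\dots\le N_k$ and let $N_0=0$. Then $N_i\le 1+2N_{i-1}$, so $k_{\rm name}(t)=N(c_0)\le N_k\le 2^k-1$.

2. Let $r_0=I$ and $r_{n+1}=(\lambda x.\,xI(xI)(xI))(\lambda y.r_n)$. By induction, $r_n$ evaluates to $I$. Apart from evaluating $r_n$, the evaluation of $r_{n+1}$ takes six β-steps: one to bind $x$, three for the calls $xI$, and two to apply the returned identities.

   The MAD evaluates $r_n$ at each call, so $k_{\rm need}(r_{n+1})=3k_{\rm need}(r_n)+6$. The Skeletal MAD moves the closed term $r_n$ to the flesh and evaluates it once, so $k_{\rm sk}(r_{n+1})=k_{\rm sk}(r_n)+6$. ∎

## 6 The Memo KAM

In this section, we define a machine that creates $F(t)$ using a constant amortized number of transitions per frame.

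**Segments.** A *segment* is a maximal sequence $p_1,\dots,p_r$ of application positions with the same owner, in which each $p_i$ is the function position of $p_{i+1}$. Its *top* is $p_r$, and its *head* is the function position of $p_1$. Every application position lies in exactly one segment. We set
$$\mathsf{first}(p_r,e):=(p_1,e),\qquad \mathsf{next}(p_i,e):=(p_{i+1},e)\quad\text{for }i<r.$$

**The Machine.** A state $(c,S,M)$ consists of a closure, a stack of application closures and markers $\#c$, and a *memo table* $M$. The table is a partial map from variable and application closures to abstraction closures. The initial state is $(c_0,\epsilon,\emptyset)$.

| Transition | From | To | Condition |
|---|---|---|---|
| hit | $(c,\ S,\ M)$ | $(M(c),\ S,\ M)$ | $c\in\mathsf{dom}\,M$ |
| enter | $(c,\ S,\ M)$ | $(\mathsf{fun}(\mathsf{first}(c)),\ \mathsf{first}(c){:}\#c{:}S,\ M)$ | $c\notin\mathsf{dom}\,M$ is an application |
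| var | $(c,\ S,\ M)$ | $(\mathsf{arg}(c'),\ \#c{:}S,\ M)$ | $c=(p,\langle c',d\rangle)\notin\mathsf{dom}\,M$ is a variable |
| β | $(d,\ c{:}S,\ M)$ | $(\mathsf{body}\langle c,d\rangle,\ \mathsf{next}(c){:}S,\ M)$ | |
| store | $(d,\ \#c{:}S,\ M)$ | $(d,\ S,\ M[c\mapsto d])$ | |

In the β-transition, $\mathsf{next}(c)$ is omitted when $c$ is at the top of its segment.

A current application closure is at the root, a body, an argument, or the head of a segment. It is therefore at the top of its own segment, so enter is well defined. Final states have shape $(d,\epsilon,M)$. We call enter and var transitions *misses*.

A state reads back to a Trimmed KAM state by erasing $M$ and the markers, and expanding each stack entry $(p_i,e)$ to $(p_i,e){:}\cdots{:}(p_r,e)$.

**Proposition 17 (Qualitative properties).** *Every run of the Memo KAM from the initial state reads back to a repetition-free shortcut run. Its misses occur on pairwise distinct closures.*

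*Proof.* Enter reads back to $r$ pushes, var and β to themselves, and store to no step. Between the miss that pushes $\#c$ and the store that pops it, the stack below the marker is untouched. So every pair $(c,M(c))$ is known, and hit reads back to a shortcut.

Suppose that $c$ is missed twice. At the second miss, $M(c)$ is still undefined, so the first marker $\#c$ is still on the stack. By Lemma 9.1 and locality, the Trimmed KAM run from $(c,\epsilon)$ makes $c$ current again. This contradicts Lemma 6.

Finally, the shortcut run pushes $(p_i,e)$ only when the Memo KAM enters $(p_r,e)$, which happens at most once. ∎

**Proposition 18 (Number of transitions).** *A run of the Memo KAM from the initial state with $k$ β-transitions has at most $32k+6$ transitions.*

*Proof.* The run creates $k$ frames, and all its closures have one of these frames or $\bot$. Every missed closure is of one of the following kinds:

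- (a) the initial closure, which is not a variable;
- (b) $\mathsf{body}(f)$ or $\mathsf{arg}(c)$ for a created frame $f=\langle c,d\rangle$, which gives at most $2k$ closures;
- (c) $\mathsf{fun}(\mathsf{first}(c))$ for an entered closure $c$.

Since no closure is missed twice, we can count as follows.

1. *Enter.* If a closure of kind (c) is an application, then $\mathsf{first}(c)$ drops, by maximality of segments. At most $k$ dropping closures have been popped. The last state reads back to a state of the reference run, so by Lemma 7 at most $k$ are still on the stack. There are thus at most $1+2k+2k=4k+1$ enter transitions.
2. *Var.* There are at most $4k+1$ closures of kind (c), hence at most $6k+1$ var transitions.
3. *Store.* Each one pops a marker pushed by a miss, so there are at most $10k+2$.
4. *Hit.* The table is initially empty, and after a hit or a store the current closure is an abstraction. So every hit directly follows a miss or a β-transition, and there are at most $11k+2$.

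Adding these bounds and the $k$ β-transitions gives $32k+6$. ∎

The maximal run therefore either reaches a final state or has infinitely many β-transitions. By Lemma 9.3, it creates exactly $F(t)$.

## 7 An Algorithm for Sharing Closures

In this section, we show how to allocate each closure only once, so that $M(c)$ can be a field of the record representing $c$.

**The Model.** We use the unit-cost word RAM with the usual arithmetic and bitwise operations. Words have $\Omega(\log(|t|+k))$ bits, enough to address the memory in use. Space is the size of the address range used. The input is the syntax tree of $t$, with each variable occurrence pointing to its binder.

**Theorem 19 (Known data structures).** *In each setting below, any on-line sequence of $m$ operations can be executed deterministically within the stated bound on time and space.*

1. *Level ancestors [4], in $O(m)$. Starting from a one-node tree: add a leaf, or return the ancestor of a given node at a given depth.*
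2. *Marked lists [11] (see also [14]), in $O(m)$. Starting from a list of constant size: insert an unmarked element next to a given one, mark an element, or return the nearest marked element before or after a given one.*
3. *Union on a fixed tree [9], in $O(n+m)$. In a given rooted tree with $n$ nodes: delete a non-root node, or return the nearest undeleted node on the path from a given node to the root.*

Point 2 is known as incremental set splitting, with one copy of the structure for each direction. The structures may be given an upper bound on $m$ in advance; Section 8 removes this assumption.

**Lemma 20 (Cost of preprocessing).** *The owners, the depths in the binder tree, and the segments can be computed in time $O(|t|)$.*

*Proof.* Use Theorem 19.3 on the syntax tree, and process the binders in postorder. For a binder $a$ and each occurrence of $x_a$, repeatedly find the nearest undeleted position $p$ at or above the occurrence. As long as $p$ is strictly below $a$, set $o(p):=a$ and delete $p$.

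Inner binders come first, so each position receives the innermost binder of its free variables. The positions never deleted are the closed ones, and they receive $\bot$. There is one query per deletion and one more per occurrence. Depths and segments then take one top-down traversal. ∎

**Sites.** We rearrange the syntax tree to follow the order in which the Memo KAM derives closures from one another. The nodes of the new tree are called *sites*, and each has an owner. There is:

- a *code site* $p$, with owner $o(p)$, for each variable position, binder, and top of a segment;
- a *stack site* $\bar p$, with owner $o(p)$, for each application position;
- a *frame site* $\hat a$, with owner $a$, for each binder.

For a segment $p_1,\dots,p_r$, the children of the code site $p_r$ are $\bar p_1$ and the code site of the head. The children of $\bar p_i$ are the code site of the argument of $p_i$ and, if $i<r$, the site $\bar p_{i+1}$. For a binder $a$, the only child of the code site $a$ is $\hat a$, whose only child is the code site of the body.

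This is a tree of size $O(|t|)$ in which each site has at most two children. By Lemma 2, $o(s')\sqsubseteq o(s)$ whenever $s'$ is a child of $s$ and is not a frame site.

A *record* represents a pair $(s,e)$ of a site and a frame with binder $o(s)$. Initially there is only the record of $c_0$. We need two operations.

- $\mathsf{trim}(R,s')$ takes a record $R=(s,e)$ and a child $s'$ of $s$ that is not a frame site. It returns the record $(s',e{\restriction}o(s'))$, *allocating it only if it does not exist yet*.
- $\mathsf{bind}(R)$ takes a record $R=(a,e)$ at the code site of a binder. It allocates a new frame $f$ with binder $a$ and parent $e$, and returns the new record $(\hat a,f)$.

**Proposition 21 (Cost of sharing).** *Any on-line sequence of $m$ trim and bind operations takes deterministic time and space $O(|t|+m)$.*

*Proof.* We keep the tree of allocated frames in the structure of Theorem 19.1. The depth of a frame equals the depth of its binder in the binder tree, so $e{\restriction}b$ costs one query.

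Order the frames in preorder, with siblings in order of allocation. Adding a leaf does not change the relative order of existing frames. The algorithm never compares frames in this order; it only tests them for equality. The order has the following property:

$(\ast)$ If $e$ precedes $e'$ and they have the same binder, then $e{\restriction}b$ precedes or equals $e'{\restriction}b$.

For every site $s$, we keep the list $L_s$ of its records, sorted by frame. For each child $s'$ of $s$, a record of $L_s$ is *marked for $s'$* once the operation leading to $s'$ has been applied to it. Sites have at most two children, so Theorem 19.2 finds the nearest marked records with constant overhead. To use a single structure, we concatenate one copy of $L_s$ per child, separated by $O(|t|)$ marked sentinels.

*Trim.* Each record marked for $s'$ points to the record returned for it, called its *image*. Since $s$ is the only parent of $s'$, every record of $L_{s'}$ is an image.

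If $R=(s,e)$ is already marked, return its image. Otherwise, compute $e'=e{\restriction}o(s')$, and find the nearest marked records $R^-$ before $R$ and $R^+$ after $R$, when they exist.

Suppose that $(s',e')$ already exists. It is then the image of a marked record $R'$. If $R'$ is before $R$, then $R^-$ equals $R'$ or lies between $R'$ and $R$, so by $(\ast)$ its image is also $(s',e')$. The case of $R'$ after $R$ is symmetric. It therefore suffices to inspect the images of $R^-$ and $R^+$.

If neither has frame $e'$, allocate $(s',e')$. Insert it right after the image of $R^-$, or at the front of $L_{s'}$ if there is no $R^-$. By $(\ast)$, the list stays sorted. In all cases, mark $R$ and store its image.

*Bind.* Each marked record of $L_a$ points to the latest record that bind returned for it. The new frame $f$ is the last child of $e$. So the records of $L_{\hat a}$ that must precede $(\hat a,f)$ are those whose frame has a parent that precedes or equals $e$.

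The last of them is the one pointed to by the nearest marked record at or before $R$. Insert $(\hat a,f)$ after it, or at the front if there is none. Then mark $R$ and update its pointer.

Each operation takes constant work and a constant number of the operations of Theorem 19. ∎

## 8 Complexity Analysis

We now combine the bound on the number of transitions with the bound on their cost.

**Theorem 22 (Skeletal CbNeed is linear).** *There is a deterministic word RAM algorithm with the following properties, for every closed term $t$.*

1. *Exactness: it performs the β-steps of the Skeletal CbNeed evaluation of $t$ in order. That is, its $j$-th β-transition creates the same frame as the $j$-th β-transition of the Skeletal MAD.*
2. *Cost: for every $k$, the time and space used while at most $k$ β-steps have been performed are $O(|t|+k)$.*
3. *Result: it halts exactly when the evaluation terminates. It then returns a shared representation of the weak head normal form of $t$.*

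*Proof.* The algorithm preprocesses $t$ by Lemma 20 and runs the Memo KAM. That machine creates exactly $F(t)$, so Point 1 follows from Theorem 15. It halts exactly when $F(t)$ is finite, by Proposition 18. Its last closure is then that of the reference run, so Point 3 follows from Proposition 4.

For Point 2, the current closure and the closures in markers are records at code sites. The other stack entries are records at stack sites. A frame $\langle c,d\rangle$ stores its parent and a pointer to the record of $\mathsf{arg}(c)$, which is all that the read-back needs.

Every β-transition creates a new frame, because the run is repetition-free. Allocated frames thus correspond one for one to the created frames of Definition 3. By the specification of trim, a closure has at most one record at a code site, and we store $M(c)$ in that record. The transitions are implemented as follows.

- *Hit, var, and store* read or write a constant number of pointers.
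- *Enter* uses two trims, to obtain $\mathsf{first}(c)$ and the closure of the head.
- *β* uses one bind, to obtain $f=\langle c,d\rangle$. It then uses at most three trims, to obtain $\mathsf{body}(f)$, $\mathsf{arg}(c)$, and $\mathsf{next}(c)$.

By Proposition 18, there are $O(k+1)$ transitions. By Proposition 21, they take time and space $O(|t|+k)$.

It remains to give the data structures a bound on the number of operations. Start with a bound proportional to $|t|$. Whenever it is reached, double it and replay the run from the start, reusing the memory. The costs form a geometric sum, which is again $O(|t|+k)$. ∎

Since $k_{\rm sk}\le k_{\rm need}\le k_{\rm name}$, the result also applies to the two standard cost models.

**Corollary 23 (Linear-time weak head normalization).** *If a closed term $t$ has a weak head normal form, then a shared representation of it can be computed in time $O(|t|+k_{\rm need}(t))$, and hence in time $O(|t|+k_{\rm name}(t))$.*

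## 9 Conclusions

After linear preprocessing, a β-step of Skeletal CbNeed costs constant amortized time and space, for terminating and divergent terms alike. Compared with CbNeed and CbN, skeletal sharing saves at most one exponential in the number of β-steps.

Two questions remain open. The first is the exact base of the worst-case speed-up over CbNeed, which Theorem 16 places between $3^{1/6}$ and $2$. The second is whether linear time is possible on a pointer machine, since the data structures of Theorem 19 rely on word operations.
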